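\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,esint}
\usepackage[margin=2.8cm]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathscr Q}
\newcommand{\M}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\AW}{\dot A^{s,\tau}_{p,q}}
\newcommand{\aW}{\dot a^{s,\tau}_{p,q}}

\begin{document}

\title{\bf\Large Matrix-Weighted Besov-Type and Triebel--Lizorkin-Type Spaces:
The Exact Classes of Weights for the $\varphi$-Transform, Wavelets, and Fourier Multipliers
\footnotetext{2020 {\it Mathematics Subject Classification}.
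Primary 46E35; Secondary 42B25, 42B15, 42C40, 47A56.\endgraf
{\it Key words and phrases.} matrix weight, doubling, Besov-type space,
Triebel--Lizorkin-type space, wavelet, reducing operator.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the matrix weights $W$ for which the spaces $\dot B^{s,\tau}_{p,q}(W)$ and $\dot F^{s,\tau}_{p,q}(W)$ are independent of the Littlewood--Paley function used to define them. The same weights are exactly those for which the $\varphi$-transform theorem, the wavelet characterization, or the Mikhlin multiplier theorem holds. For Besov-type spaces the answer is the doubling condition with constant vectors replaced by affine functions. For Triebel--Lizorkin spaces it is the $L^p(\ell^q)$ version of that condition. We also characterize the weights for which Triebel--Lizorkin norms can be computed with reducing operators. In the scalar case our conditions amount to doubling, whose necessity follows. For matrices, doubling with exponent less than $n+p$ suffices for the Besov theory, and doubling with exponent $n+p$ does not. Finally, for each $q_0>p$ there is a $2\times2$ weight whose Triebel--Lizorkin spaces are well defined precisely when $q<q_0$.
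\end{abstract}

\section{Introduction}

The real-variable theory of Besov and Triebel--Lizorkin spaces with a matrix weight $W$ rests on one fact. The quasi-norm built from the functions $|W^{1/p}(\varphi_j*f)|$ does not depend on $\varphi$, and it can be computed from a sequence of coefficients. Molecules, wavelets, traces, and singular integrals are all reached from there by the method of Frazier and Jawerth \cite{fj90}. In this article we find the weights for which this fact is true.

For scalar weights, Bui \cite{bui} developed the theory in the class $A_\infty$, and Bownik \cite{b05,b07} extended it to doubling measures. The matrix theory goes back to Nazarov and Treil \cite{nt96} and Volberg \cite{v97}. Roudenko \cite{ro03} and Frazier and Roudenko \cite{fr04,fr21} proved the $\varphi$-transform theorem for matrix $A_p$ weights. For Besov spaces, \cite{ro03} also covers doubling weights that are diagonal or have doubling exponent less than $p$. These papers do not decide whether doubling alone is enough.

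Bu, Hyt\"onen, Yang, and Yuan \cite{I,II,III} built the theory of the Besov-type and Triebel--Lizorkin-type spaces $\AW(W)$ for $W\in A_p$, and then for Volberg's larger class $A_{p,\infty}$ \cite{Ainf}. Recent work treats anisotropic spaces \cite{aniso}, multi-parameter spaces \cite{multi}, and operator-valued weights \cite{hlyy}. Each of these extensions assumes a condition of Muckenhoupt type. We know of no earlier necessary and sufficient condition.

Recall that $W$ is doubling when $\int_{3Q}|W^{1/p}z|^p\lesssim\int_Q|W^{1/p}z|^p$ for all cubes $Q$ and all constant vectors $z\in\C^m$. We show that the right condition for Besov-type spaces is
\begin{equation}\label{Mp}
\int_{3Q}\sup_{y\in Q}\big|W^{\frac1p}(x)P(y)\big|^p\,dx
\le C\int_Q\big|W^{\frac1p}(x)P(x)\big|^p\,dx
\quad\text{for all affine }P:\R^n\to\C^m.
\end{equation}
The class so defined is denoted by $\M_p$. Besides doubling, it requires that the directions in which $W$ is small cannot be followed by an affine function. The rest of the article is arranged as follows.

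Section \ref{s2} introduces the spaces, the class $\M_p$, and its $L^p(\ell^q)$ analogue $\M_{p,q}$.

Section \ref{s3} contains the main result, Theorem \ref{main}. For all values of $s,\tau,p,q$, each of the following is equivalent to one testing inequality on polynomials: independence of $\varphi$, the $\varphi$-transform theorem, the wavelet characterization, and the Mikhlin theorem. Theorem \ref{affine} shows that this inequality means $W\in\M_p$ for Besov-type spaces and $W\in\M_{p,q}$ for Triebel--Lizorkin spaces. The proofs use neither $W^{-1}$, nor a reverse H\"older inequality, nor the Hardy--Littlewood maximal operator. As an application we obtain the boundedness of almost diagonal operators, on which the molecular and operator theorems of \cite{III} depend.

Section \ref{s4} concerns the sequence spaces defined by reducing operators, which are the main tool of \cite{fr21,I,II,III}. For $q\ne p$, Theorem \ref{red} gives three explicit conditions on $W$ that together are necessary and sufficient for these spaces to describe $\dot F^{s,0}_{p,q}(W)$.

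Section \ref{s5} locates the new classes. For scalar weights they coincide with the doubling class, which gives a converse to Bownik's theorems. For matrices, doubling with exponent $\beta<n+p$ implies \eqref{Mp}, while the weight
\[
W(x)=\begin{pmatrix}1&x_1\\x_1&1+x_1^2\end{pmatrix},\qquad p=2,
\]
is doubling with exponent $n+p$ and its Besov norms depend on $\varphi$. The fine index $q$ plays no role for scalar or $A_{p,\infty}$ weights. It does in general: Theorem \ref{critical} gives a weight whose Triebel--Lizorkin theory holds for $q<q_0$ and fails for $q\ge q_0$.

We close with the notation. We write $\Q_j$ for the dyadic cubes $2^{-j}([0,1)^n+k)$, $k\in\Z^n$, and $\Q:=\bigcup_j\Q_j$. Such a cube $Q$ has corner $x_Q:=2^{-j}k$, center $c_Q$, and edge length $\ell(Q)$. Its concentric dilates are $\lambda Q$. The relation $a\lesssim b$ means $a\le Cb$ with $C$ independent of the functions, sequences, and cubes involved, and $a\sim b$ means $a\lesssim b\lesssim a$. The Fourier transform is $\widehat f(\xi):=\int f(x)e^{-ix\cdot\xi}\,dx$.

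\section{Spaces and Classes of Weights}\label{s2}

Throughout, $s\in\R$, $\tau\in[0,\infty)$, $p\in(0,\infty)$, and $q\in(0,\infty]$. A \emph{matrix weight} is a locally integrable function $W$ on $\R^n$ whose values are $m\times m$ matrices, positive definite almost everywhere. We always write
\[
V:=W^{1/p}.
\]
We call $W$ \emph{tempered} if $\int(1+|x|)^{-N}\|W(x)\|\,dx<\infty$ for some $N$. Some assumption of this kind is needed, since otherwise the spaces below can be trivial. We call $W$ \emph{doubling with exponent $\beta$} if $\int_{\lambda Q}|Vz|^p\le C\lambda^\beta\int_Q|Vz|^p$ for all cubes $Q$, all $\lambda\ge1$, and all $z\in\C^m$. Doubling weights are tempered.

For sequences $F=\{F_j\}_{j\in\Z}$ of functions, let $L\dot B_{pq}:=\ell^q(L^p)$ and $L\dot F_{pq}:=L^p(\ell^q)$. With $A\in\{B,F\}$, set
\[
\|F\|_{L\dot A^\tau_{p,q}}:=\sup_{i\in\Z}\ \sup_{R\in\Q_i}|R|^{-\tau}\big\|\{\one_RF_j\}_{j\ge i}\big\|_{L\dot A_{pq}}.
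\]
For $\tau=0$ this is equivalent to $\|F\|_{L\dot A_{pq}}$. Let $X$ denote either $L\dot A^\tau_{p,q}$ or $L\dot A_{pq}$. Its quasi-norm is monotone and satisfies Fatou's lemma. Its power of order $\varrho:=\min\{1,p,q\}$ is subadditive. Moreover,
\begin{equation}\label{shift}
\|\{F_{j+i}\}_j\|_X\le2^{|i|n\tau}\|F\|_X,\qquad i\in\Z,
\end{equation}
and shifts are isometries of $L\dot A_{pq}$. For a family of nonnegative functions indexed by dyadic cubes, we write
\[
\|\{F_Q\}_Q\|_X:=\bigg\|\bigg\{\sum_{Q\in\Q_j}F_Q\bigg\}_j\bigg\|_X.
\]

A function $\varphi\in\mathcal S$ is \emph{admissible} if $\widehat\varphi$ is supported in $\{\frac12\le|\xi|\le2\}$ and does not vanish on $\{\frac35\le|\xi|\le\frac53\}$. Put $\varphi_j(x):=2^{jn}\varphi(2^jx)$ and $\varphi_Q(x):=|Q|^{1/2}\varphi_j(x-x_Q)$ for $Q\in\Q_j$. Let $\mathcal S_\infty$ be the space of Schwartz functions all of whose moments vanish.

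\begin{definition}
Let $X=L\dot A^\tau_{p,q}$ and let $\varphi$ be admissible. The spaces $\AW(W,\varphi)$ and $\aW(W)$ consist of those $f\in(\mathcal S_\infty')^m$ and $t=\{t_Q\}_{Q\in\Q}\subset\C^m$ for which, respectively,
\[
\|f\|_{\AW(W,\varphi)}:=\big\|\{2^{js}|V(\varphi_j*f)|\}_j\big\|_X
\quad\text{and}\quad
\|t\|_{\aW(W)}:=\big\|\{|Q|^{-\frac sn-\frac12}|Vt_Q|\one_Q\}_Q\big\|_X
\]
are finite.
\end{definition}

These are the spaces of \cite{I,III}, without the assumption $W\in A_p$. Let $S_\varphi f:=\{\langle f,\varphi_Q\rangle\}_Q$ and $T_\psi t:=\sum_Qt_Q\psi_Q$. We use two classical facts; see \cite{fj90} and \cite[Lemma 2.8 and Remark 4.2]{III}. First, each admissible $\varphi$ has an admissible dual $\psi$ such that $T_\psi S_\varphi$ is the identity on $\mathcal S'_\infty$. Second, the Meyer wavelets $\theta^{(1)},\dots,\theta^{(2^n-1)}\in\mathcal S$ have Fourier transforms with compact support in $\R^n\setminus\{0\}$, the functions $\theta^{(l)}_Q$ are orthonormal, and $f=\sum_{l,Q}\langle f,\theta^{(l)}_Q\rangle\theta^{(l)}_Q$ in $\mathcal S'_\infty$.

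For a $\C^m$-valued polynomial $P_Q$ attached to a cube $Q$, let
\[
P_Q^\sharp(x):=\sup_{y\in Q}|V(x)P_Q(y)|,\qquad x\in\R^n.
\]
Suppose that $\deg P_Q\le\nu$. Polynomial interpolation, applied to $y\mapsto V(x)P_Q(y)$ with $x$ fixed, gives
\begin{equation}\label{jet}
P_Q^\sharp(x)\sim\sum_{|\alpha|\le\nu}\ell(Q)^{|\alpha|}|V(x)\partial^\alpha P_Q(y_0)|\qquad\text{for every }y_0\in\overline Q,
\end{equation}
with constants depending only on $n$ and $\nu$.

\begin{definition}\label{defM}
We say that \emph{$(\mathrm M_\nu)$ holds in $X$} if
\[
\big\|\{P_Q^\sharp\one_{3Q}\}_Q\big\|_X\le C_\nu\big\|\{|VP_Q|\one_Q\}_Q\big\|_X
\]
for every finite family of polynomials $P_Q:\R^n\to\C^m$ of degree at most $\nu$. We write $W\in\M_p$ if \eqref{Mp} holds for all $Q\in\Q$, and $W\in\M_{p,q}$ if $(\mathrm M_1)$ holds in $L^p(\ell^q)$.
\end{definition}

By Fatou's lemma, $(\mathrm M_\nu)$ extends to infinite families. If $F$ has a single nonzero entry $F_j$, supported in $3Q$ with $Q\in\Q_j$, then $\|F\|_{L\dot A^\tau_{p,q}}\sim|Q|^{-\tau}\|F_j\|_{L^p}$. Hence $(\mathrm M_1)$ in any $X$ implies $W\in\M_p$. Conversely, $W\in\M_p$ implies $(\mathrm M_1)$ in $\ell^q(L^p)$, because the cubes $3Q$, $Q\in\Q_j$, have bounded overlap. In particular, $\M_{p,q}\subset\M_{p,p}=\M_p$. Taking $P$ constant in \eqref{Mp} shows that weights in $\M_p$ are doubling.

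\section{Characterization of the Weights}\label{s3}

\begin{theorem}\label{main}
Let $W$ be a tempered matrix weight, $A\in\{B,F\}$, $s\in\R$, $\tau\in[0,\infty)$, $p\in(0,\infty)$, and $q\in(0,\infty]$. The following statements are equivalent.
\begin{enumerate}[\rm(i)]
\item Any two admissible functions $\varphi$ give equivalent quasi-norms $\|\cdot\|_{\AW(W,\varphi)}$.
\item For all admissible $\varphi,\psi,\phi$, the operators $S_\varphi:\AW(W,\phi)\to\aW(W)$ and $T_\psi:\aW(W)\to\AW(W,\phi)$ are bounded.
\item For every admissible $\varphi$ and all $f\in(\mathcal S'_\infty)^m$,
\[
\|f\|_{\AW(W,\varphi)}\sim\sum_{l=1}^{2^n-1}\big\|\{\langle f,\theta^{(l)}_Q\rangle\}_Q\big\|_{\aW(W)}.
\]
\item For every admissible $\varphi$ and every scalar $\mu\in C^\infty(\R^n\setminus\{0\})$ with $|\partial^\alpha\mu(\xi)|\le C_\alpha|\xi|^{-|\alpha|}$ for all $\alpha$, the multiplier $\mu(D)$ is bounded on $\AW(W,\varphi)$.
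\item $(\mathrm M_\nu)$ holds in $L\dot A^\tau_{p,q}$ for every $\nu\in\{0,1,2,\dots\}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{affine}
Keep the assumptions of Theorem \ref{main}.
\begin{enumerate}[\rm(i)]
\item If $A=B$, the statements of that theorem hold if and only if $W\in\M_p$.
\item If $A=F$ and $\tau=0$, they hold if and only if $W\in\M_{p,q}$.
\item If $A=F$ and $\tau>0$, they follow from $W\in\M_{p,q}$ and they imply $W\in\M_p$.
\end{enumerate}
\end{theorem}

\subsection{From Affine Functions to Polynomials}

In view of the comments after Definition \ref{defM}, Theorem \ref{affine} follows from Theorem \ref{main} and the next lemma. Its proof is a weighted form of the Landau--Kolmogorov interpolation between derivatives.

\begin{lemma}\label{improve}
If $(\mathrm M_1)$ holds in $L\dot A_{pq}$, then $(\mathrm M_\nu)$ holds in $L\dot A^\tau_{p,q}$ for all $\nu$ and $\tau$.
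\end{lemma}

\begin{proof}
We first work in $X=L\dot A_{pq}$. For a finite family of polynomials of degree at most $\nu$, put
\[
M:=\|\{P_Q^\sharp\one_Q\}_Q\|_X<\infty,\qquad
a_l:=\sum_{|\alpha|=l}\big\|\{\ell(Q)^l|V\partial^\alpha P_Q|\one_Q\}_Q\big\|_X.
\]
Then $M\sim a_0+\dots+a_\nu$, by \eqref{jet} with $y_0=x$.

Fix $\alpha$ with $|\alpha|=l$ and fix $\delta=2^{-i}\le1$. Divide each $Q$ into dyadic cubes $S$ of edge length $\delta\ell(Q)$. Let $T_S$ be the affine Taylor polynomial of $h:=\ell(Q)^l\partial^\alpha P_Q$ at $x_S$. Taylor's formula for $y\mapsto V(x)h(y)$, together with \eqref{jet}, shows that on $S$
\[
|V(h-T_S)|+\ell(S)\sum_{k=1}^n|V(\partial_kh-\partial_kT_S)|\lesssim\delta^2P_Q^\sharp.
\]
Also $\ell(S)|V\partial_kT_S|\lesssim T_S^\sharp$. Apply $(\mathrm M_1)$ to the family $\{T_S\}$. Shifts are isometries of $X$, so we obtain
\[
a_{l+1}\le C(\delta^{-1}a_l+\delta M)
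\]
with $C$ independent of $\delta$. By induction on $l$, for every $\varepsilon>0$ we have $a_l\le C_{l,\varepsilon}a_0+\varepsilon M$. Summing over $l\le\nu$ and taking $\varepsilon$ small gives $M\lesssim a_0$.

By \eqref{jet}, $P_Q^\sharp$ is comparable to $\sum_\alpha|Vt_{Q,\alpha}|$ with constant vectors $t_{Q,\alpha}$. Thus $(\mathrm M_0)$ allows us to replace $\one_Q$ by $\one_{3Q}$ in $M$. This is $(\mathrm M_\nu)$ in $L\dot A_{pq}$.

Now let $\tau\ge0$ and $R\in\Q$. Every $Q$ with $\ell(Q)\le\ell(R)$ and $3Q\cap R\ne\emptyset$ lies in $3R$. Apply the inequality just proved to these cubes, and split $3R$ into $3^n$ dyadic cubes. Multiplying by $|R|^{-\tau}$ and taking the supremum over $R$ gives $(\mathrm M_\nu)$ in $L\dot A^\tau_{p,q}$.
\end{proof}

\subsection{Sufficiency}

In the rest of this section $X=L\dot A^\tau_{p,q}$, and $[t]:=\|\{|Vt_Q|\one_Q\}_Q\|_X$.

\begin{lemma}\label{aperture}
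Suppose that $(\mathrm M_0)$ holds in $X$. There is $\beta>0$ such that
\begin{equation}\label{ap1}
\big\|\{|Vt_Q|\one_{2^iQ}\}_Q\big\|_X\lesssim2^{i\beta}[t]\qquad\text{for all }i\ge0.
\end{equation}
Consequently, for every $\lambda>\beta$,
\begin{equation}\label{ap2}
\bigg\|\bigg\{\Big(1+\frac{|\cdot-x_Q|}{\ell(Q)}\Big)^{-\lambda}|Vt_Q|\bigg\}_Q\bigg\|_X\lesssim[t].
\end{equation}
\end{lemma}

\begin{proof}
Let $Q^{(l)}$ be the $l$-th dyadic ancestor of $Q$. Split $\Q$ into $2^{in}$ classes according to the position of $Q$ inside $Q^{(i)}$, and suppose first that $t$ is supported in one class. For $l\le i$ the map $Q\mapsto Q^{(l)}$ is injective on that class. Let $t^{(l)}$ be the sequence obtained by moving $t_Q$ to $Q^{(l)}$.

Since $Q^{(l+1)}\subset3Q^{(l)}$, $(\mathrm M_0)$ and \eqref{shift} give $[t^{(l+1)}]\le2^{n\tau}C_0[t^{(l)}]$. Since $2^iQ\subset3Q^{(i)}$, the left side of \eqref{ap1} is at most $2^{in\tau}C_0[t^{(i)}]\le C_0(4^{n\tau}C_0)^i[t]$. Adding the $2^{in}$ classes proves \eqref{ap1}. The weight in \eqref{ap2} is at most $C\sum_{i\ge0}2^{-i\lambda}\one_{2^iQ}$, so \eqref{ap2} follows.
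\end{proof}

Let $\mathcal E_\kappa$ be the set of sequences $g=\{g_j\}_j\subset(\mathcal S')^m$ with $\operatorname{supp}\widehat g_j\subset\{|\xi|\le\kappa2^j\}$. Let $\mathcal E^0_\kappa$ consist of those $g\in\mathcal E_\kappa$ whose entries are Schwartz functions and vanish for all but finitely many $j$. We write $\|Vg\|_X:=\|\{|Vg_j|\}_j\|_X$. This is finite on $\mathcal E^0_\kappa$ because $W$ is tempered. For $\lambda>0$, the matrix-weighted version of Peetre's maximal function \cite{peetre} is
\[
g_j^*(x):=\sup_{y\in\R^n}(1+2^j|y|)^{-\lambda}|V(x)g_j(x+y)|.
\]
The matrix $V(x)$ is fixed in this supremum, so three standard estimates hold for any weight. For $\chi\in\mathcal S$,
\begin{equation}\label{conv}
|V(x)(\chi_j*g_j)(x+y)|\le(1+2^j|y|)^\lambda g_j^*(x)\int|\chi(z)|(1+|z|)^\lambda\,dz.
\end{equation}
Choosing $\widehat\chi(\xi)=(i\xi)^\alpha$ near $\{|\xi|\le\kappa\}$, we get, for $g\in\mathcal E_\kappa$,
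\begin{equation}\label{bern}
2^{-j|\alpha|}|V(x)\partial^\alpha g_j(x+y)|\le C_{\alpha,\kappa,\lambda}(1+2^j|y|)^\lambda g_j^*(x).
\end{equation}
Finally, let $\widehat\chi=1$ on $\{|\xi|\le2\}$ and $\widehat\chi=0$ on $\{|\xi|\ge3\}$. For $g\in\mathcal E^0_2$ and $x_0\in\R^n$, the sampling formula $g_j(y)=\sum_{k\in\Z^n}g_j(x_0+2^{-j}k)\chi(2^j(y-x_0)-k)$ gives
\begin{equation}\label{samp}
g_j^*(x)\lesssim\sum_{k\in\Z^n}(1+|2^j(x-x_0)-k|)^{-\lambda}|V(x)g_j(x_0+2^{-j}k)|.
\end{equation}

The next proposition is the analytic core of the sufficiency. For one scale and one scalar weight, it is a relative of the inequalities of Mastroianni and Totik \cite{mt} for doubling weights.

\begin{proposition}\label{Peetre}
Suppose that Theorem \ref{main}{\rm(v)} holds. Let $\lambda>\beta$, with $\beta$ from Lemma \ref{aperture}, and let $\kappa>0$. Then $\|g^*\|_X\lesssim\|Vg\|_X$ for all $g\in\mathcal E_\kappa$.
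\end{proposition}

\begin{proof}
Let first $g\in\mathcal E^0_2$ and $M:=\|g^*\|_X$. Put $t_Q:=g_j(x_Q)$ for $Q\in\Q_j$. By \eqref{samp} with $x_0=0$ and by \eqref{ap2}, we have $M\lesssim[t]<\infty$.

Fix an integer $\nu>\beta+2n\tau$, and let $i\ge1$. For $Q\in\Q_j$, let $S\in\Q_{j+i}$ be the cube with $x_S=x_Q$. Let $P_S$ be the Taylor polynomial of degree $\nu$ of $g_j$ at $x_Q$. Then
\[
Q\subset2^{i+1}S,\qquad|Vt_Q|\le P_S^\sharp,\qquad
|VP_S|\le|Vg_j|+C2^{-i\nu}g_j^*\ \text{ on }S,
\]
the last estimate coming from \eqref{bern}. Apply \eqref{ap1} and then $(\mathrm M_\nu)$ to the cubes $S$, and use \eqref{shift} twice. This gives
\[
M\lesssim2^{i(\beta+n\tau)}\big\|\{|VP_S|\one_S\}_S\big\|_X
\lesssim2^{i(\beta+2n\tau)}\big(\|Vg\|_X+2^{-i\nu}M\big),
\]
with constants independent of $i$. For large $i$ the last term is absorbed.

Next let $g\in\mathcal E_1$. Take $\eta\in\mathcal S$ with compactly supported Fourier transform and $|\eta|\le\eta(0)=1$. For fixed $N$ and small $\varepsilon$, the sequence $\{\eta(\varepsilon\,\cdot)g_j\}_{|j|\le N}$ belongs to $\mathcal E_2^0$. Let $\varepsilon\to0$, then $N\to\infty$, and use Fatou's lemma. A general $\kappa$ is reduced to $\kappa\le1$ by \eqref{shift}.
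\end{proof}

\begin{proof}[Proof that {\rm(v)} implies {\rm(i)--(iv)} in Theorem \ref{main}]
Fix an admissible $\varphi$ and put $g_j:=2^{js}\varphi_j*f$. Let $\theta\in\mathcal S$ have a Fourier transform with compact support in $\R^n\setminus\{0\}$, and let $\mu$ be as in (iv). The sum $\sum_j|\widehat\varphi(2^{-j}\xi)|^2$ is bounded below. Hence, for some $i_0$,
\[
2^{js}\theta_j*\mu(D)f=\sum_{|i|\le i_0}(\chi^{j,i})_{j+i}*g_{j+i},
\]
where the functions $\chi^{j,i}$ lie in a bounded subset of $\mathcal S$. By \eqref{conv},
\[
2^{js}\sup_{|y|\le\sqrt n2^{-j}}\big|V(x)(\theta_j*\mu(D)f)(x+y)\big|\lesssim\sum_{|i|\le i_0}g^*_{j+i}(x).
\]
Taking $y=0$ and using Proposition \ref{Peetre}, we obtain (i) and (iv). Now take $\mu=1$ and $y=x_Q-x$ for $x\in Q\in\Q_j$, and replace $\theta$ by $\overline{\theta(-\cdot)}$. This gives
\begin{equation}\label{ana}
\big\|\{\langle f,\theta_Q\rangle\}_Q\big\|_{\aW(W)}\lesssim\|f\|_{\AW(W,\varphi)}.
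\end{equation}

Let $t\in\aW(W)$. We have $|t_Q|\lesssim\|Vt_Q\|_{L^p([0,1)^n)}$, so \eqref{ap1}, applied to one cube, gives
\begin{equation}\label{poly}
|t_Q|\lesssim\big(\ell(Q)+\ell(Q)^{-1}+|x_Q|\big)^{N}\|t\|_{\aW(W)}
\end{equation}
for some $N$. Therefore $\sum_Qt_Q\theta_Q$ converges in $(\mathcal S'_\infty)^m$. Moreover,
\[
\bigg|V(x)\bigg(\varphi_j*\sum_Qt_Q\theta_Q\bigg)(x)\bigg|
\lesssim\sum_{|i|\le i_0}\sum_{Q\in\Q_{j+i}}|Q|^{-\frac12}\Big(1+\frac{|x-x_Q|}{\ell(Q)}\Big)^{-\lambda}|V(x)t_Q|.
\]
By \eqref{ap2}, $\|\sum_Qt_Q\theta_Q\|_{\AW(W,\varphi)}\lesssim\|t\|_{\aW(W)}$. This and \eqref{ana} yield (ii) and, with the wavelet expansion, (iii).
\end{proof}

\subsection{Necessity}

Statement (iii) implies (i) at once, and (ii) implies (i) because $T_\psi S_\varphi$ is the identity for a dual pair. It remains to derive (v) from (i) and from (iv).

\begin{lemma}\label{transl}
Suppose that {\rm(i)} or {\rm(iv)} of Theorem \ref{main} holds. Then, for some $\lambda$, we have $\|g^*\|_X\lesssim\|Vg\|_X$ for all $g\in\mathcal E^0_{1/32}$.
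\end{lemma}

\begin{proof}
Choose an admissible $\varphi$ such that $\widehat\varphi=1$ on $\{\frac35\le|\xi|\le\frac53\}$ and $\widehat\varphi=0$ outside $\{0.55\le|\xi|\le1.8\}$. For $g\in\mathcal E^0_{1/32}$ put
\[
f:=\sum_j2^{-js}e^{i2^jx_1}g_j.
\]
Then $2^{js}\varphi_j*f=e^{i2^jx_1}g_j$, and so $\|f\|_{\AW(W,\varphi)}=\|Vg\|_X$.

Let $\mathcal D$ be the Fr\'echet space of smooth functions supported in $\{|\xi|\le\frac1{16}\}$, and let $\sigma\in\mathcal D$. For small $c>0$, the function $\phi$ with $\widehat\phi=\widehat\varphi+c\sigma(\cdot-e_1)$ is admissible, and
\[
2^{js}\phi_j*f=e^{i2^jx_1}\big(g_j+c\,\sigma(2^{-j}D)g_j\big).
\]
The symbol $\mu(\xi):=\sum_j\sigma(2^{-j}\xi-e_1)$ is as in (iv), and $2^{js}\varphi_j*\mu(D)f=e^{i2^jx_1}\sigma(2^{-j}D)g_j$. Under either hypothesis, therefore,
\[
\mathcal N(\sigma):=\sup\Big\{\big\|\{|V\sigma(2^{-j}D)g_j|\}_j\big\|_X:\ g\in\mathcal E^0_{1/32},\ \|Vg\|_X\le1\Big\}<\infty.
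\]
The function $\mathcal N$ is homogeneous, $\mathcal N^\varrho$ is subadditive, and $\mathcal N$ is lower semicontinuous on $\mathcal D$ by Fatou's lemma. Baire's theorem gives $N$ such that $\mathcal N(\sigma)\lesssim\|\sigma\|_{C^N}$ on $\mathcal D$.

Take $\sigma(\xi)=\sigma_0(\xi)e^{ik\cdot\xi}$, where $\sigma_0\in\mathcal D$ equals $1$ on $\{|\xi|\le\frac1{32}\}$. We get
\[
\big\|\{|Vg_j(\cdot+2^{-j}k)|\}_j\big\|_X\lesssim(1+|k|)^N\|Vg\|_X,\qquad k\in\Z^n.
\]
The claim follows from \eqref{samp} with $x_0=x$, for any $\lambda>N+n/\varrho$.
\end{proof}

\begin{proof}[Proof that {\rm(i)} or {\rm(iv)} implies {\rm(v)} in Theorem \ref{main}]
Let $\lambda$ be as in Lemma \ref{transl}, and fix $\nu$. Choose $\zeta\in\mathcal S$ with compactly supported Fourier transform such that, for $|\alpha|\le\nu$ and $k\in\Z^n$,
\[
\partial^\alpha\zeta(k)=0\ \text{ unless }\alpha=0\text{ and }k=0,\qquad\zeta(0)=1.
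\]
For instance, multiply the function $\eta$ from the proof of Proposition \ref{Peetre} by $\prod_l(\frac{\sin\pi x_l}{\pi x_l})^{\nu+1}$, and then by a polynomial that corrects the derivatives at $0$.

Given a finite family $\{P_Q\}$ of degree at most $\nu$ and an integer $i\ge0$, define
\[
g_j(x):=\sum_{Q\in\Q_j}P_Q(x)\zeta\big(2^{j+i}(x-c_Q)\big),\qquad
G_j(x):=\sup_{Q\in\Q_j}(1+2^j|x-c_Q|)^{-\lambda}P_Q^\sharp(x).
\]
For $Q\in\Q_j$, the functions $g_j$ and $P_Q$ have the same derivatives at $c_Q$ up to order $\nu$. There is $i_1$, depending only on $\zeta$, such that $\widetilde g_j:=g_{j-i-i_1}$ defines an element of $\mathcal E^0_{1/32}$. By \eqref{jet} and \eqref{bern}, $G_j\lesssim2^{i(\nu+\lambda)}\widetilde g^{\,*}_{j+i+i_1}$. Lemma \ref{transl} and \eqref{shift} now give
\begin{equation}\label{G1}
\|G\|_X\lesssim2^{i\Gamma}\|Vg\|_X<\infty,\qquad\Gamma:=\nu+\lambda+2n\tau.
\end{equation}

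Let $N>\Gamma+n$. If $Q\in\Q_j$ and $x\notin Q$, then $2^j|x-c_Q|\ge\frac12$. Hence
\[
\big|\zeta(2^{j+i}(x-c_Q))\big|\lesssim2^{-iN}(1+2^j|x-c_Q|)^{-N},\qquad
|V(x)P_Q(x)|\lesssim(1+2^j|x-c_Q|)^{\nu+\lambda}G_j(x).
\]
Summing over $Q$, we find that
\[
|Vg_j|\lesssim\sum_{Q\in\Q_j}|VP_Q|\one_Q+2^{-iN}G_j.
\]
All constants are independent of $i$, and so is $G$. Insert this estimate into \eqref{G1} and take $i$ large. The result is $\|G\|_X\lesssim\|\{|VP_Q|\one_Q\}_Q\|_X$. Since $\sum_{Q\in\Q_j}P_Q^\sharp\one_{3Q}\lesssim G_j$, this is $(\mathrm M_\nu)$. Theorems \ref{main} and \ref{affine} are now proved.
\end{proof}

\subsection{Almost Diagonal Operators}

Call a scalar matrix $\{b_{Q,R}\}_{Q,R\in\Q}$ \emph{$\Lambda$-almost diagonal} if
\[
|b_{Q,R}|\lesssim\bigg[1+\frac{|x_Q-x_R|}{\max\{\ell(Q),\ell(R)\}}\bigg]^{-\Lambda}
\min\bigg\{\frac{\ell(Q)}{\ell(R)},\frac{\ell(R)}{\ell(Q)}\bigg\}^\Lambda.
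\]

\begin{corollary}\label{ad}
Suppose that the statements of Theorem \ref{main} hold, and let $\varphi,\psi$ be a dual pair. For all sufficiently large $\Lambda$, every $\Lambda$-almost diagonal matrix is bounded on $\aW(W)$. If $T:\mathcal S_\infty\to\mathcal S'_\infty$ is linear and continuous and $\{\langle T\psi_R,\varphi_Q\rangle\}_{Q,R}$ is $\Lambda$-almost diagonal, then $T$ has a bounded extension to $\AW(W,\varphi)$.
\end{corollary}

\begin{proof}
For large $\Lambda$, the sums $\sum_Rb_{Q,R}t_R$ converge absolutely by \eqref{poly}. Let $\Lambda\ge\lambda>\beta$. If $x\in Q\in\Q_j$ and $R\in\Q_{j+i}$, then
\[
|b_{Q,R}|\lesssim2^{-|i|(\Lambda-\lambda)}\big(1+|x-x_R|/\ell(R)\big)^{-\lambda}.
\]
By \eqref{ap2} and \eqref{shift}, the part of the matrix with a given $i$ has norm at most $C2^{-|i|(\Lambda-\lambda-|s|-n/2-n\tau)}$. The $\varrho$-th powers of these bounds are summable when $\Lambda$ is large. If $B$ is the matrix of $T$, then $T_\psi BS_\varphi$ is the required extension.
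\end{proof}

\begin{remark}
The hypothesis on $T$ does not involve the weight. It is verified in \cite{III}, in the proofs of Theorem 3.23 and Propositions 6.5 and 6.19, for operators with symbols in $\dot S^0_{1,1}$ and for Calder\'on--Zygmund operators, provided they have enough smoothness and cancellation. Likewise, \cite[Lemma 3.7]{III} shows that pairings of sufficiently good molecules are $\Lambda$-almost diagonal. We have not optimized $\Lambda$. For $A_p$ weights, the orders obtained in \cite{II,III} are smaller.
\end{remark}

\section{Reducing Operators}\label{s4}

For each cube $Q$ there is a positive definite matrix $A_Q$, called a \emph{reducing operator}, such that $|A_Qz|\sim(\fint_Q|Vz|^p)^{1/p}$ for all $z\in\C^m$, with constants depending only on $m$ and $p$; see \cite{v97,fr04}. The space $\aW(\mathbb A)$ is defined like $\aW(W)$, with $|A_Qt_Q|$ in place of $|Vt_Q|$. For every weight, $\dot b^{s,\tau}_{p,q}(\mathbb A)=\dot b^{s,\tau}_{p,q}(W)$. So Theorem \ref{affine} settles when reducing operators describe the Besov-type spaces, and the Triebel--Lizorkin-type spaces with $q=p$. We now treat $q\neq p$. Put
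\[
\gamma_Q:=\|VA_Q^{-1}\|\one_Q.
\]

\begin{definition}
We write $W\in A_\infty^{\rm sc}$ if the scalar weights $|Vz|^p$, $z\ne0$, belong to $A_\infty$ uniformly in $z$. We say that $W$ satisfies $(\mathrm C_q)$ if for every $\varepsilon>0$ there is $C_\varepsilon$ with the following property. Each $R\in\Q$ has a subset $E$ such that $|R\setminus E|\le\varepsilon|R|$ and
\[
\|\one_E\gamma_Q\|_{L^q}\le C_\varepsilon|Q|^{1/q}\qquad\text{for all dyadic }Q\subset R.
\]
\end{definition}

If $W\in A_\infty^{\rm sc}$, the standard properties of scalar $A_\infty$ weights give $r>p$ and $c>0$ such that
\begin{equation}\label{RH}
\fint_Q\gamma_Q^r\lesssim1,\qquad\big|\{x\in Q:\ |V(x)z|\ge c|A_Qz|\}\big|\ge\tfrac34|Q|.
\end{equation}
In that case $(\mathrm C_q)$ holds with $E=R$ for all $q\le r$.

\begin{theorem}\label{red}
Let $W$ be a tempered matrix weight, $s\in\R$, $p\in(0,\infty)$, and $q\in(0,\infty]\setminus\{p\}$. The following statements are equivalent.
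\begin{enumerate}[\rm(i)]
\item For every admissible $\varphi$ and all $f\in(\mathcal S'_\infty)^m$,
\[
\|f\|_{\dot F^{s,0}_{p,q}(W,\varphi)}\sim\sum_{l=1}^{2^n-1}\big\|\{\langle f,\theta^{(l)}_Q\rangle\}_Q\big\|_{\dot f^{s,0}_{p,q}(\mathbb A)}.
\]
\item $W\in\M_p\cap A_\infty^{\rm sc}$ and $W$ satisfies $(\mathrm C_q)$.
\end{enumerate}
If they hold, then $W\in\M_{p,q}$ and $\dot f^{s,\tau}_{p,q}(W)=\dot f^{s,\tau}_{p,q}(\mathbb A)$, with equivalent quasi-norms, for all $\tau\ge0$.
\end{theorem}

In this section $X=L^p(\ell^q)$ and $M_\sigma g:=(M|g|^\sigma)^{1/\sigma}$, where $M$ is the Hardy--Littlewood maximal operator. We use the following consequence of the Fefferman--Stein inequality (compare \cite[Proposition 2.7]{fj90}). If $a_Q\ge0$, $E_Q\subset Q$, and $|E_Q|\gtrsim|Q|$, then
\begin{equation}\label{major}
\|\{a_Q\one_{3Q}\}_Q\|_X\lesssim\|\{a_Q\one_{E_Q}\}_Q\|_X.
\end{equation}
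The necessity part of the next lemma is a factorization argument in the manner of Nikishin and Maurey \cite{maurey}. The sufficiency part uses Lerner's method of sparse domination \cite{lerner}.

\begin{lemma}\label{U}
Let $W\in A_\infty^{\rm sc}$ and $q\ne p$. Then $(\mathrm C_q)$ holds if and only if, for all finite sequences $a_Q\ge0$,
\begin{equation}\label{upper}
\|\{a_Q\gamma_Q\}_Q\|_X\lesssim\|\{a_Q\one_Q\}_Q\|_X.
\end{equation}
\end{lemma}

\begin{proof}
\emph{The case $q<p$.} Here $(\mathrm C_q)$ is automatic. For $h\ge0$ in $L^{(p/q)'}$, H\"older's inequality and \eqref{RH} give
\[
\int h\sum_Qa_Q^q\gamma_Q^q\lesssim\int M_{(r/q)'}h\sum_Qa_Q^q\one_Q.
\]
Since $(r/q)'<(p/q)'$, duality proves \eqref{upper}.

\emph{Necessity for $q>p$.} Fix $R$ and $\varepsilon$. If $q=\infty$, take $a_Q=1$ for $Q\subset R$ and use Chebyshev's inequality. Let $q<\infty$. Consider finite convex combinations
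\[
h=\sum_{Q\subset R}b_Q\frac{|R|}{|Q|}\min\{\gamma_Q,N\}^q.
\]
By \eqref{upper} and Jensen's inequality, $\fint_Rh^{p/q}\lesssim1$. So $|\{h>\Lambda\}|\le\frac\varepsilon2|R|$ for some $\Lambda=\Lambda(\varepsilon)$. The set
\[
\mathcal K:=\Big\{\phi\in L^\infty(R):\ 0\le\phi\le1,\ \fint_R\phi\ge1-\frac\varepsilon2\Big\}
\]
is convex and weak-$*$ compact. For each $h$ it contains a function $\phi$ with $\fint_R\phi h\le\Lambda$, namely $\one_{\{h\le\Lambda\}}$. By the minimax theorem, one $\phi\in\mathcal K$ works for all $h$ formed from a given finite set of cubes and a given $N$. By compactness, one $\phi$ works for all $h$. Then $E:=\{\phi\ge\frac12\}$ satisfies $|R\setminus E|\le\varepsilon|R|$ and $\int_E\gamma_Q^q\le2\Lambda|Q|$.

\emph{Sufficiency for $q>p$.} Put $\sigma:=\frac12\min\{1,p\}$ and, for $R\in\Q$,
\[
g_R:=\|\{a_Q\one_Q\}_{Q\subset R}\|_{\ell^q},\qquad
G_R:=\|\{a_Q\gamma_Q\}_{Q\subset R}\|_{\ell^q},\qquad
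\omega_R:=\Big(\fint_Rg_R^\sigma\Big)^{1/\sigma}.
\]
Let $E$ be given by $(\mathrm C_q)$ with $\varepsilon=2^{-n-4}$. Let $H:=\{g_R>\Lambda_1\omega_R\}$, and let $\Omega$ be the union of the dyadic $Q\subset R$ with $|Q\cap H|>|Q|/2$. For large $\Lambda_1$ we have $|\Omega|\le\varepsilon|R|$. Outside $\Omega$, only cubes with $|Q\setminus H|\ge|Q|/2$ contribute to $G_R$. Hence
\[
\|\one_{E\setminus\Omega}G_R\|_{L^q}\lesssim\|\one_{R\setminus H}g_R\|_{L^q}\le\Lambda_1\omega_R|R|^{1/q}.
\]
So, for large $\Lambda$, the set $F:=\{G_R>\Lambda\omega_R\}$ has measure at most $2^{-n-2}|R|$.

Consider the maximal dyadic cubes $S\subset R$ with $|S\cap F|>2^{-n-1}|S|$. They cover $F$ up to a null set, their total measure is at most $|R|/2$, and $|S\cap F|\le|S|/2$. Let $S\subsetneq Q\subset R$. By \eqref{RH}, $\gamma_Q\ge c\|A_SA_Q^{-1}\|$ on three quarters of $S$, and therefore on a subset of $S\setminus F$ of measure at least $|S|/4$. It follows that
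\[
\big\|\{a_Q\|A_SA_Q^{-1}\|\}_{S\subsetneq Q\subset R}\big\|_{\ell^q}\lesssim|S|^{-1/q}\|\one_{S\setminus F}G_R\|_{L^q}\le\Lambda\omega_R.
\]
On $S$ we have $\gamma_Q\le\gamma_S\|A_SA_Q^{-1}\|$. Thus
\[
G_R^\sigma\le C\omega_R^\sigma\one_R+C\omega_R^\sigma\sum_S\gamma_S^\sigma+\sum_SG_S^\sigma.
\]
We iterate this inequality; the process stops because the sequence is finite. It produces a family $\mathscr S$ of dyadic cubes with pairwise disjoint subsets $E_S\subset S$, $|E_S|\ge|S|/2$, such that
\[
G_R^\sigma\lesssim\sum_{S\in\mathscr S}\Big(\inf_SM_\sigma g_R\Big)^\sigma(\one_S+\gamma_S^\sigma).
\]
Apply the first case of the lemma and then \eqref{major}, both with $\sigma$ in place of $q$. We obtain $\|G_R\|_{L^p}\lesssim\|M_\sigma g_R\|_{L^p}\lesssim\|g_R\|_{L^p}$. A finite sequence is supported in at most $2^n$ disjoint cubes $R$, so \eqref{upper} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{red}]
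Assume (ii). Let $P_Q$ be affine and put $b_Q:=\sup_{y\in Q}|A_QP_Q(y)|$. By \eqref{Mp} and \eqref{RH},
\[
b_Q\lesssim\Big(\fint_Q|VP_Q|^p\Big)^{1/p}\le\Big(\fint_Q|VP_Q|^r\Big)^{1/r}\lesssim b_Q.
\]
Therefore $|VP_Q|\gtrsim b_Q$ on a set $E_Q\subset Q$ with $|E_Q|\gtrsim|Q|$. By doubling, $P_Q^\sharp\one_{3Q}\lesssim b_Q\sum_{Q'}\gamma_{Q'}$, where $Q'$ runs over the $3^n$ dyadic cubes of edge length $\ell(Q)$ in $3Q$. Now \eqref{upper} and \eqref{major} give
\[
\|\{P_Q^\sharp\one_{3Q}\}_Q\|_X\lesssim\|\{b_Q\one_{3Q}\}_Q\|_X\lesssim\|\{b_Q\one_{E_Q}\}_Q\|_X\lesssim\|\{|VP_Q|\one_Q\}_Q\|_X.
\]
So $W\in\M_{p,q}$, and all four quantities are comparable. For constant $P_Q$ this says that $\dot f^{s,0}_{p,q}(W)=\dot f^{s,0}_{p,q}(\mathbb A)$. Restricting sequences to the subcubes of a given cube gives the same equality for every $\tau$. Statement (i) follows from Theorems \ref{main} and \ref{affine}.

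Assume (i). Then the quasi-norm is independent of $\varphi$, so $W\in\M_p$ and Theorem \ref{main}(iii) holds. Comparing the two wavelet characterizations on finite sums of wavelets, we get
\begin{equation}\label{equiv}
\|\{|Vt_Q|\one_Q\}_Q\|_X\sim\|\{|A_Qt_Q|\one_Q\}_Q\|_X
\end{equation}
for all finite sequences.

Fix $z\ne0$, $w:=|Vz|^p$, and $R\in\Q$. Starting from $R$, select repeatedly the maximal dyadic subcubes on which the average of $w$ is more than twice its average on the cube last selected. Let $\mathscr S$ be a finite set of selected cubes containing $R$, and let $\mathfrak n:=\sum_{S\in\mathscr S}\one_S$. Take $t_S=z$ for $S\in\mathscr S$ and $t_Q=0$ otherwise. The averages grow geometrically along nested selected cubes, so \eqref{equiv} becomes
\[
\int_R\mathfrak n^{p/q}w\sim\sum_{S\in\mathscr S}\int_Sw=\int_R\mathfrak nw.
\]
Since $p/q\ne1$, Jensen's inequality for the probability measure $w\,dx/\int_Rw$ forces $\int_R\mathfrak nw\lesssim\int_Rw$. Letting $\mathscr S$ increase, we see that the dyadic maximal function of $w\one_R$ has integral at most $C\int_Rw$ over $R$. This Fujii--Wilson condition implies a reverse H\"older inequality on dyadic cubes \cite{hpr}. By doubling it holds on all cubes, uniformly in $z$. Thus $W\in A_\infty^{\rm sc}$.

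Finally, $\gamma_Q\le\sum_{l=1}^m|VA_Q^{-1}e_l|\one_Q$, where $e_1,\dots,e_m$ is the standard basis. Applying \eqref{equiv} to $t_Q=a_QA_Q^{-1}e_l$ gives \eqref{upper}, and Lemma \ref{U} gives $(\mathrm C_q)$.
\end{proof}

\section{Doubling Weights and the Fine Index}\label{s5}

For a real function $h\in L^p_{\rm loc}(\R)$, define a $2\times2$ weight of determinant one on $\R^n$ by
\[
W_h:=(U^*U)^{p/2},\qquad U(x):=\begin{pmatrix}1&h(x_1)\\0&1\end{pmatrix}.
\]
Then $|W_h^{1/p}z|=|Uz|\sim|z_1+h(x_1)z_2|+|z_2|$.

\subsection{When Doubling Is Enough}

\begin{theorem}\label{doub}
Let $p\in(0,\infty)$ and $q\in(0,\infty]$.
\begin{enumerate}[\rm(i)]
\item A scalar or diagonal weight belongs to $\M_p$, or to $\M_{p,q}$, if and only if it is doubling.
\item A matrix weight that is doubling with exponent $\beta<n+p$ belongs to $\M_p$.
\item For $h(x_1)=x_1$, the weight $W_h$ is doubling with exponent $n+p$ and does not belong to $\M_p$. Hence all statements of Theorem \ref{main} fail for it, for every $A,s,\tau,q$.
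\end{enumerate}
\end{theorem}

\begin{proof}
(i) Only the sufficiency of doubling needs proof, and it is enough to consider a scalar weight $w$. An affine $P_Q$ satisfies $|P_Q|\gtrsim\sup_Q|P_Q|$ on a subcube of $Q$ of comparable size. Let $M^w$ be the maximal operator of the doubling measure $w\,dx$, and let $0<\sigma<\varrho$. Then
\[
\sum_{Q\in\Q_j}\sup_Q|P_Q|\one_{3Q}\lesssim\bigg[M^w\bigg(\sum_{Q\in\Q_j}|P_Q|^\sigma\one_Q\bigg)\bigg]^{1/\sigma}.
\]
The Fefferman--Stein inequality for doubling measures \cite{gly} gives $w\in\M_{p,q}$.

(ii) By scaling, assume that $\ell(Q)=1$. Let $b:=\sup_{y\in Q}\|VP(y)\|_{L^p(Q)}$. By doubling and \eqref{jet}, the left side of \eqref{Mp} is at most $Cb^p$. We have $\|V\partial_kP\|_{L^p(Q)}\lesssim b$ for each $k$. So $\|VP(y)\|_{L^p(Q)}\gtrsim b$ for all $y$ in a dyadic subcube $Q'$ of fixed size. For small dyadic $\delta$, some dyadic cube $S\subset Q'$ of edge length $\delta$ satisfies $\sum_k\int_S|V\partial_kP|^p\lesssim\delta^nb^p$. Doubling gives $\int_S|VP(c_S)|^p\gtrsim\delta^\beta b^p$. Therefore
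\[
\int_Q|VP|^p\ge\int_S|VP|^p\ge(c\delta^\beta-C\delta^{n+p})b^p.
\]
Since $\beta<n+p$, a fixed small $\delta$ proves \eqref{Mp}.

(iii) Every scalar affine function $a$ satisfies $\int_{\lambda Q}|a|^p\lesssim\lambda^{n+p}\int_Q|a|^p$, which gives the doubling property. For $P(x):=(-x_1,1)$ we have $U(x)P(y)=(x_1-y_1,1)$. The right side of \eqref{Mp} is thus $C|Q|$, while the left side is at least $c\,\ell(Q)^p|Q|$. Let $\ell(Q)\to\infty$.
\end{proof}

\subsection{A Weight with a Critical Fine Index}

\begin{theorem}\label{critical}
Let $0<p<q_0<\infty$. There is a weight $W=W_h\in\M_p\cap A_\infty^{\rm sc}$ on $\R^n$ with the following properties.
\begin{enumerate}[\rm(i)]
\item If $q<q_0$, all statements of Theorem \ref{main} hold for $\dot F^{s,\tau}_{p,q}(W,\varphi)$, and $\dot f^{s,\tau}_{p,q}(W)=\dot f^{s,\tau}_{p,q}(\mathbb A)$, for all $s$ and $\tau$.
\item If $q\in[q_0,\infty]$ and $s\in\R$, two admissible functions give inequivalent quasi-norms $\|\cdot\|_{\dot F^{s,0}_{p,q}(W,\varphi)}$.
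\end{enumerate}
\end{theorem}

The function $h$ is a variant of Okamoto's self-affine functions \cite{oka} in which one ratio exceeds $1$. The index $q_0$ is its tail exponent, as in Kesten's theorem on random affine recursions \cite{kesten}.

\begin{proof}
\emph{Step 1: a family of functions.} Consider the two vectors
\[
\big(\tfrac14,\tfrac13,\tfrac16,\tfrac14\big)\quad\text{(calm)},\qquad
\big(\tfrac14,u,\tfrac12-u,\tfrac14\big)\quad\text{(spiky)}.
\]
Choose $u>1$ so that the mean of the $q_0$-th powers of the absolute values of the spiky entries is $1$. This is possible because that mean is less than $1$ at $u=1$ and tends to infinity with $u$. For $q<q_0$, the mean of the $q$-th powers is less than $1$ for both vectors.

Assign one of the two vectors, $(r_0,\dots,r_3)$, to each $4$-adic interval $I\subset\R$. Let $I_0,\dots,I_3$ be the children of $I$ from left to right. Define numbers $d_I$ and $a_I$ by
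\[
a_{I_l}:=r_la_I,\qquad d_{I_l}:=d_I+(r_0+\dots+r_{l-1})a_I,
\]
starting from $(d_I,a_I)=(0,4^N)$ for $I=[0,4^N)$ and $(d_I,a_I)=(-4^N,4^N)$ for $I=[-4^N,0)$. These prescriptions are consistent because $r_0=r_3=\frac14$ and $\sum r_l=1$. For the same reasons, if $I'$ is the right neighbor of $I$ of the same length, then
\begin{equation}\label{nb}
d_{I'}=d_I+a_I,\qquad|a_{I'}|\sim|a_I|.
\end{equation}

Let $h(x)$ be the limit of $d_I$ as $I$ shrinks to $x$. For $q<q_0$, this limit exists almost everywhere and in $L^q_{\rm loc}$, at a geometric rate that does not depend on the assignment. On each $I$ we have $h=d_I+a_Ih^I$, where $h^I$, rescaled to $[0,1)$, depends only on the assignment inside $I$. Let $\mathcal H$ be the set of all such rescaled functions, over all assignments. By the uniform convergence and a diagonal argument, $\mathcal H$ is compact in $L^q([0,1))$ for every $q<q_0$.

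No member of $\mathcal H$ equals a quotient $\rho$ of affine functions. Suppose otherwise, and consider intervals $I$ at a fixed distance from the pole of $\rho$. On the leftmost $k$-th descendant of $I$, the function differs from $d_I$ by $O(4^{-k})$ in $L^p$ mean. So $\rho$ equals $d_I$ at the left endpoint of $I$. Then $a_{I_0}$ and $a_{I_1}$ are the increments of $\rho$ over $I_0$ and $I_1$. In particular $\rho$ is not constant, so its derivative does not vanish, and $a_{I_1}/a_{I_0}\to1$ as $|I|\to0$. But this ratio is $\frac43$ or $4u$.

\emph{Step 2: every assignment satisfies {\rm(i)}.} By Step 1, Fubini's theorem, and compactness,
\[
\|\alpha+\alpha'\vartheta(x_1)\|_{L^p([0,1)^n)}\sim\sup_{[0,1)^n}(|\alpha|+|\alpha'|)
\]
uniformly for $\vartheta\in\mathcal H$ and scalar affine functions $\alpha,\alpha'$. Put
\[
\|z\|_I:=|z_1+d_Iz_2|+(1+|a_I|)|z_2|.
\]
Let $Q$ be a $4$-adic cube with first side $I$. For every affine $P$ and every $z\in\C^2$, we obtain
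\[
\Big(\fint_Q|UP|^p\Big)^{1/p}\sim\sup_{y\in Q}\|P(y)\|_I,\qquad
|Uz|\lesssim(1+|h^I|)\|z\|_I\ \text{ on }Q.
\]
The norms $\|\cdot\|_I$ of a parent and a child are equivalent, and by \eqref{nb} so are those of neighbors. It follows that $W_h\in\M_p$, that $|A_Qz|\sim\|z\|_I$, and that $\fint_Q\gamma_Q^q\le C_q$ for all dyadic $Q$ and all $q<q_0$. Hence $W_h\in A_\infty^{\rm sc}$, and $(\mathrm C_q)$ holds with $E=R$ for $q<q_0$. Theorems \ref{affine} and \ref{red} give (i).

\emph{Step 3: large oscillation in $L^{q_0}$.} Let $\vartheta_K\in\mathcal H$ be spiky in the first $K$ generations and calm afterwards. Let $\vartheta_\infty$ be spiky throughout. Suppose that $\vartheta_\infty\in L^{q_0}$. In each generation $\sum_I|I||a_I|^{q_0}=1$. So the $L^{q_0}$ distance from $\vartheta_\infty$ to the step functions of any generation equals its distance to the constants, which is positive. This contradicts the density of step functions. Since $\vartheta_K\to\vartheta_\infty$ in $L^p$, Fatou's lemma gives $\|\vartheta_K\|_{L^{q_0}}\to\infty$.

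\emph{Step 4: the assignment.} For each $K$ we choose, in this order, large integers $T>K+1$, $N$, and $H$, where $H$ increases strictly with $K$. Put $R_K:=[4^H,2\cdot4^H)$. Call $J\subset R_K$ \emph{marked} if it lies $kT$ generations below $R_K$ for some $k\in\{0,\dots,N-1\}$. For each marked $J$, declare its child $J_1$ spiky, together with all descendants of $J_1$ that lie fewer than $K$ generations below $J_1$. All intervals not declared spiky for any $K$ are calm.

Let $x$ belong to a marked $J$, and let $I\ni x$ lie $T$ generations below $J$. Put $Y(x):=(d_I-d_J)/a_J$. This is a function of the $T$ digits of $x$ that follow $J$, and it is the same function for all marked $J$. Calm ratios are at most $\frac13$, spiky ratios are at most $u$ in absolute value, and each block of $T$ generations has at most $K$ spiky ones. Choose $T$ so that $(3u)^{2K}\le(3/2)^T$ and $(u+1)2^{1-T}\le1$. Then $|a_{I'}|\le2^{-l}|a_J|$ for every $I'$ that lies $l\ge T$ generations below $J$. Summing the increments of $d$, we find that
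\[
\bigg|\frac{h(x)-d_J}{a_J}-Y(x)\bigg|\le1.
\]
On $J_0$ we have $0\le Y\le1$. On $J_1$, the function $Y$ is a step approximation of a rescaled copy of $\frac14+\frac13\vartheta_K$, with error at most $1$ if $T$ is large.

Define $Z_k:=(|Y|-1)_+\one_{J_1}$ on each marked $J$ of level $k$. The functions $Z_0,\dots,Z_{N-1}$ are independent and identically distributed on $R_K$. By Step 3,
\[
\mu_K:=\Big(\fint_{R_K}Z_0^{q_0}\Big)^{1/q_0}\to\infty\qquad\text{as }K\to\infty.
\]
By the law of large numbers, choose $N$ so that $N^{-1}\sum_kZ_k^{q_0}\ge\mu_K^{q_0}/2$ on at least half of $R_K$. On that set, H\"older's inequality gives $\|\{Z_k\}_k\|_{\ell^q}\gtrsim\mu_KN^{1/q}$ for every $q\ge q_0$. Finally choose $H$ so that $4^H6^{-NT}\ge1$. Then $|a_J|\ge1$ for all marked $J$.

\emph{Step 5: proof of {\rm(ii)}.} Let $\mathbf R:=R_K\times[0,4^H)^{n-1}$. For each marked $J$ and each $4$-adic cube $Q\subset\mathbf R$ with first side $J_0$, put $t_Q:=a_J^{-1}(-d_J,1)$. Put $t_Q:=0$ for all other cubes. Then
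\[
Ut_Q=\Big(\frac{h-d_J}{a_J},\frac1{a_J}\Big).
\]
This vector has length at most $3$ on $Q$. It has length at least $Z_k$ on the neighbor of $Q$ with first side $J_1$, which lies in $3Q$. Therefore, for $q\ge q_0$,
\[
\|\{|Ut_Q|\one_Q\}_Q\|_{L^p(\ell^q)}\le3N^{\frac1q}|\mathbf R|^{\frac1p},\qquad
\|\{|Ut_Q|\one_{3Q}\}_Q\|_{L^p(\ell^q)}\gtrsim\mu_KN^{\frac1q}|\mathbf R|^{\frac1p}.
\]
Letting $K\to\infty$, we see that $(\mathrm M_0)$ fails in $L^p(\ell^q)$. Theorem \ref{main} gives (ii).
\end{proof}

\subsection{Comparison with Earlier Results}

\begin{remark}
Let $m=1$. By Theorems \ref{affine} and \ref{doub}(i), for any choice of $A,s,\tau,p,q$, the quasi-norm of $\AW(w,\varphi)$ with a tempered weight $w$ is independent of $\varphi$ if and only if $w$ is doubling. For $\tau=0$ the sufficiency is due to Bownik \cite{b05,b07}. The necessity appears to be new.
\end{remark}

\begin{remark}
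Theorem \ref{doub}(ii) replaces the condition $\beta<p$ of \cite{ro03} by the optimal condition $\beta<n+p$. Since $\beta\ge n$ always, the earlier condition can hold only for $p>n$, whereas the new one is nonvacuous for every $p>0$.
\end{remark}

\begin{remark}
Independence of $\varphi$ is known for $W\in A_{p,\infty}$ \cite{Ainf}. Hence $A_p\subset A_{p,\infty}\subset\M_{p,q}$ for every $q$. The last inclusion is strict already for scalar weights. The weight of Theorem \ref{critical} shows that it remains strict inside $A_\infty^{\rm sc}$ when $q<q_0$, and that $\M_{p,q}\ne\M_p$ for every $q>p$. The class $\M_{p,q}$ is defined by a vector-valued testing inequality, and we do not have a description of it by a condition on single cubes. Theorem \ref{red} gives explicit conditions for the form of the theory that uses reducing operators.
\end{remark}

\end{document}
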